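\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newcommand{\cA}{\mathcal A}
\newcommand{\cB}{\mathcal B}
\newcommand{\cR}{\mathcal R}
\newcommand{\cS}{\mathcal S}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\ext}{\operatorname{ext}}
\newcommand{\ip}[2]{\langle #1,#2\rangle}
\newcommand{\head}[1]{\par\medskip\noindent{\bf #1}\quad}
\newcommand{\done}{\hfill$\Box$\par\medskip}

\begin{document}
\title{\Large Maps between $C^\ast$-algebras with extreme point preserving adjoints: a short proof of the structure theorem}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Labuschagne and Mascioni describing the linear maps between $C^\ast$-algebras whose adjoints preserve the extreme points of the dual ball. In each irreducible representation of the range algebra such a map yields one identity between two products. The degenerate and the non-degenerate forms correspond to the ways of distributing two scalar factors in this identity. The argument needs no orthonormal bases, no transitivity theorem and no theory of pure state preserving maps. We close with matrix examples showing that two clauses in the global form of the original statement have to be amended.
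\end{abstract}

\section{Introduction}

The operators between $C(K)$ spaces whose adjoints preserve extreme points of the dual ball are the composition operators with unimodular weights. Labuschagne and Mascioni [LM; Theorem 19] found the counterpart of this fact for $C^\ast$-algebras. Such an operator splits into a rotated and compressed Jordan $\ast$-morphism and a degenerate part, which in each irreducible representation factors through a Hilbert space. (All our references to [LM] are to the arXiv version.)

Their proof, the only one known to us, has three substantial stages. Kadison's transitivity theorem and a distance estimate reduce the problem to maps from $B(k)$ to $B(h)$ [LM; Lemmas 14, 15 \& 17]. These maps are classified by following the images of matrix units and then removing a Schur multiplier [LM; Theorem 16]. The converse is obtained from a chain of extension and reduction lemmas and from St\o rmer's results on pure states. The second stage belongs to the theory of rank one preservers, which goes back to Marcus and Moyls [MM] and Westwick [W]. The customary method there, also followed by Busch [Bu] and Rao [R], is to freeze one variable at a time and then reconcile the resulting cases.

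Below, the first stage becomes one application of the fact that a product of non-zero polynomials is non-zero (Lemma 2). The second becomes two more applications of the same fact, to identity (3). The third takes a paragraph. No result of [LM] and no theorem on rank one preservers is assumed. The principle behind our use of (3), that a linear factor of a product divides one of its terms, is of course classical. Lemma 1 is folklore. The proof of its last part and the direct sum construction in Theorem 5 follow [LM].

The statement printed in [LM] needs three amendments, which are incorporated in Theorem 5. Its two local forms exclude each other only in dimension greater than one. The central projection separating them lies in $\cB''$, but not always in $\cB$. Finally, a density clause in the description of the degenerate part has to be replaced by the Hilbert--Schmidt condition which the argument of [LM] actually produces. Corollary 4 and Example 7 show that the theorem is false without these changes.

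Our notation is mostly that of [LM]. The $C^\ast$-algebras $\cA$ and $\cB$ need not be unital, and linear maps are not assumed to be bounded. The closed unit ball of a Banach space $X$ is $X_1$, and $\ext(X_1)$ is its set of extreme points. For a Hilbert space $h$, the trace class $\cS_1(h)$ and the Hilbert--Schmidt class $\cS_2(h)$ are regarded as subsets of $B(h)$, and $\ip{S}{T}_2=\tr(ST^*)$. The operator $z\mapsto\ip zy x$ is written $x\otimes y$, so that
\[
\tr(S(x\otimes y))=\ip{Sx}{y}=\ip{S}{y\otimes x}_2 .
\]
A coisometry is the adjoint of an isometry, that is, a surjective partial isometry. On each Hilbert space $k$ we fix a conjugation $c$ and put $S^t=cS^*c$. Then $(x\otimes y)^t=cy\otimes cx$. An \emph{irreducible (anti)morphism} of $\cA$ on $k$ is either an irreducible representation $\sigma$ or the transpose $\sigma^t:A\mapsto\sigma(A)^t$ of one. The latter maps are exactly the non-zero $\ast$-antimorphisms with irreducible range.

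Apart from elementary von Neumann algebra theory we use the following textbook facts. The last three serve only to pass between the local and the global form of the theorem.

\begin{enumerate}
\item[(F1)] An irreducible representation of $\cA$ on $k$ extends to a normal representation of $\cA^{**}$, which identifies a direct summand of $\cA^{**}$ with $B(k)$ and annihilates the complementary summand [KR; 10.1.12].
\item[(F2)] For $\rho\in\cA^*$ of norm one there are a state $\omega$ and a partial isometry $V\in\cA^{**}$ with $\rho=\omega(V^*\cdot)$ and $\omega=\rho(V\cdot)$ on $\cA^{**}$ [KR; 7.3.2].
\item[(F3)] Let $(\pi_i,h_i)$ contain one irreducible representation of $\cB$ from each equivalence class. The reduced atomic representation $\bigoplus\pi_i$ is faithful, and in it $\cB''=\bigoplus B(h_i)$ [KR; 10.3.10].
\item[(F4)] The trace is lower semicontinuous on the spectrum [D; 3.5.9]. That is, if $\pi$ and the $\pi_j$ are irreducible representations of $\cB$ with $\ker\pi\supset\bigcap_j\ker\pi_j$, then $\|\pi(B)\|_2\le\sup_j\|\pi_j(B)\|_2$ for all $B\in\cB$.
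\item[(F5)] A Jordan $\ast$-morphism of $\cA$ into $B(k)$ with irreducible range is a $\ast$-morphism or a $\ast$-antimorphism ([St\o; 3.3], [BR; 3.2.2]).
\end{enumerate}

\section{Extremal functionals and bilinear maps: The two ingredients}

For an irreducible (anti)morphism $\alpha$ of $\cA$ on $k$, define
\[
j_\alpha:\cS_1(k)\to\cA^*,\qquad j_\alpha(S)(A)=\tr(\alpha(A)S).
\]
Thus $j_\alpha(u\otimes v)=\ip{\alpha(\cdot)u}{v}$, and $j_{\alpha^t}(S^t)=j_\alpha(S)$. Recall also that a norm-one element of an $\ell_1$-direct sum of two spaces is extreme in the unit ball exactly when it lies in one of the summands and is extreme in the ball of that summand.

\head{Lemma 1}
(a) The map $j_\alpha$ is an isometry onto an $\ell_1$-direct summand of $\cA^*$.

(b) $j_\alpha(S)\in\ext(\cA^*_1)$ if and only if $S=u\otimes v$ for some unit vectors $u,v\in k$.

(c) Each $\rho\in\ext(\cA_1^*)$ lies in the range of $j_\alpha$ for some irreducible representation $\alpha$.

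\head{Proof}
By transposition we may suppose in (a) and (b) that $\alpha$ is a representation. Then (a) follows from (F1) on taking preduals, and (b) becomes a statement about the ball of $\cS_1(k)$. The Schmidt decomposition shows that an extreme point of this ball has rank one. Conversely $u\otimes v$ is extreme even in the larger ball of the Hilbert space $\cS_2(k)$.

For (c) take $\omega$ and $V$ from (F2), and suppose that $\omega=\frac12(\omega_1+\omega_2)$ with $\omega_1,\omega_2$ states. Since $\rho$ is extreme, $\rho=\omega_i(V^*\cdot)$ for $i=1,2$. Since $\omega(V^*V)=\rho(V)=1$, both $\omega_i$ take the value $1$ at the projection $V^*V$. Hence $\omega_i=\omega_i(V^*V\cdot)=\rho(V\cdot)=\omega$. So $\omega$ is pure, its GNS representation $\alpha$ is irreducible, and $\rho=j_\alpha(\Omega\otimes\alpha(V)\Omega)$, where $\Omega$ is the cyclic vector and $\alpha$ is extended as in (F1).
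\done

\head{Lemma 2}
Let $X$ and $Y$ be vector spaces, and $f,g$ real-bilinear maps from $X\times Y$ into vector spaces. If at every point at least one of $f,g$ vanishes, then one of them vanishes identically.

\head{Proof}
Suppose that $f(p)\ne0$ and $g(q)\ne0$. Along the line $p+s(q-p)$, $s\in\mathbb R$, both maps are non-zero polynomials in $s$ of degree at most two. Together they have at most four zeros on this line, a contradiction.
\done

\section{The structure of maps with extreme point preserving adjoints}

We first treat one irreducible representation of the range algebra at a time. This is the essential step.

\head{Theorem 3}
Let $h\neq\{0\}$ be a Hilbert space and $\theta:\cA\to B(h)$ a linear map, and put $\rho_{x,y}=\ip{\theta(\cdot)x}{y}$. Then $\rho_{x,y}\in\ext(\cA_1^*)$ for all unit vectors $x,y\in h$ if and only if, for some irreducible (anti)morphism $\alpha$ of $\cA$ on a Hilbert space $k$, the map $\theta$ has one of the forms
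\begin{enumerate}
\item[(N)] $\theta(A)=V^*\alpha(A)U$, where $U,V:h\to k$ are isometries;
\item[(D)] $\theta(A)=V(\alpha(A)w)$, where $w\in k$ is a unit vector and $V:k\to\cS_2(h)$ is a coisometry.
\end{enumerate}

\head{Proof}
The formulas in (N) and (D) say respectively that, for all $x,y\in h$,
\begin{equation}
\rho_{x,y}=j_\alpha(Ux\otimes Vy)\qquad\text{and}\qquad
\rho_{x,y}=j_\alpha\bigl(w\otimes V^*(y\otimes x)\bigr).
\end{equation}
Their sufficiency is therefore clear from Lemma 1(b).

For the necessity fix a unit vector $e\in h$. By Lemma 1 there is an $\alpha$ with $\rho_{e,e}=j_\alpha(w\otimes v)$, where $w$ and $v$ are unit vectors. Let $Q$ be the projection of $\cA^*$ onto the $\ell_1$-summand $j_\alpha(\cS_1(k))$. Each $\rho_{x,y}$ is a multiple of an extreme point, so one of $Q\rho_{x,y}$ and $(I-Q)\rho_{x,y}$ is zero. As $Q\rho_{e,e}\ne0$, Lemma 2 shows that the second is always zero. By Lemma 1 we may thus write
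\[
\rho_{x,y}=j_\alpha(T(x,y)),
\]
where $T(x,y)$ is linear in $x$, conjugate linear in $y$, of rank at most one, and satisfies $\|T(x,y)\|_2=\|x\|\,\|y\|$. Polarising the square of this equality, first in $x$ and then in $y$, we get
\begin{equation}
\ip{T(x,y)}{T(x',y')}_2=\ip{x}{x'}\ip{y'}{y}.
\end{equation}

Put $f(x,y)=T(x,y)v$ and $g(x,y)=T(x,y)^*w$. Every operator $S=p\otimes q$ satisfies $\ip{S}{w\otimes v}_2\,S=Sv\otimes S^*w$, both sides being $\ip pw\ip vq S$. Take $S=T(x,y)$. Since $w\otimes v=T(e,e)$, equation (2) gives
\begin{equation}
\ip xe\ip ey\;T(x,y)=f(x,y)\otimes g(x,y).
\end{equation}

The left side is zero when $y\perp e$, so by Lemma 2 one of $f,g$ vanishes on $h\times e^\perp$. Replacing $(\alpha,T,w,v)$ by $(\alpha^t,T^t,cv,cw)$ turns $(f,g)$ into $(cg,cf)$, so we may suppose that it is $f$. Then
\[
f(x,y)=\ip ey\,Ux,\qquad\text{where}\quad Ux=f(x,e),\quad Ue=w .
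\]
For the same reason one of $f,g$ vanishes on $e^\perp\times h$. In either case we shall cancel $\ip xe\ip ey$ from (3). This is legitimate because that factor is non-zero on a dense set and all the maps involved are continuous.

\head{Case 1} ($g$ vanishes on $e^\perp\times h$.) Then $g(x,y)=\ip ex\,Vy$, where $Vy=g(e,y)$, and (3) becomes
\[
T(x,y)=Ux\otimes Vy .
\]
Hence $\|Ux\|\,\|Vy\|=\|x\|\,\|y\|$. As $Ue=w$ and $Ve=v$ are unit vectors, the linear maps $U$ and $V$ are isometries. By (1) this is (N).

\head{Case 2} ($f$ vanishes on $e^\perp\times h$.) Then $Ux=\ip xe\,w$, and (3) becomes
\[
T(x,y)=w\otimes g(x,y).
\]
Now (2) reads $\ip{g(x',y')}{g(x,y)}=\ip{y'\otimes x'}{y\otimes x}_2$. So $y\otimes x\mapsto g(x,y)$ extends to a linear isometry $V^*:\cS_2(h)\to k$. By (1) this is (D).
\done

The Hilbert--Schmidt norm tells the two forms apart.

\head{Corollary 4}
Let $\theta$ satisfy the conditions of Theorem 3. Then $\theta$ has the form (D) if and only if $\|\theta(A)\|_2\le\|A\|$ for all $A\in\cA$. It has both forms if $\dim h=1$, and precisely one otherwise.

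\head{Proof}
Clearly (D) implies the inequality. If $\dim h=1$, both forms say that $\theta=j_\alpha(u\otimes v)$ for some unit vectors $u,v$. Otherwise choose orthonormal $x,y\in h$. The inequality implies $\|\rho_{x,x}+\rho_{y,y}\|\le\sqrt2$, whereas under (N) this norm equals $\|Ux\otimes Vx+Uy\otimes Vy\|_1=2$. So the inequality excludes (N), and hence forces (D).
\done

We can now state and prove the theorem of Labuschagne and Mascioni.

\head{Theorem 5}
For a linear map $\psi:\cA\to\cB$ between $C^\ast$-algebras the following are equivalent.
\begin{enumerate}
\item[(a)] $\rho\circ\psi\in\ext(\cA_1^*)$ for every $\rho\in\ext(\cB_1^*)$.

\item[(b)] For every irreducible representation $\pi$ of $\cB$ on a Hilbert space $h$, the map $\pi\circ\psi$ has one of the following forms, and precisely one if $\dim h>1$.
\begin{enumerate}
\item[1)] $A\mapsto V^*\alpha(A)U$, where $\alpha$ is an irreducible (anti)morphism of $\cA$ on some $k$, and $U,V:h\to k$ are isometries.
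\item[2)] $A\mapsto V(\alpha(A)w)$ or $A\mapsto(V(\alpha(A)^*w))^*$, where $\alpha$ is an irreducible representation of $\cA$ on some $k$, $w\in k$ is a unit vector, and $V:k\to\cS_2(h)$ is a coisometry.
\end{enumerate}

\item[(c)] In the reduced atomic representation of $\cB$ there is a projection $E\in\cB'\cap\cB''$ for which the degenerate part $(I-E)\psi$ and the non-degenerate part $E\psi$, either of which may be absent, have the following structure.
\begin{enumerate}
\item[1)] For every irreducible representation $\pi_0$ of the $C^\ast$-algebra $(I-E)\cB$, the map $A\mapsto\pi_0((I-E)\psi(A))$ has the form (b2).
\item[2)] There are a von Neumann algebra $\cR$, a partial isometry $W\in\cR$ with initial projection $E_1$, a Jordan $\ast$-morphism $\varphi:\cA\to\cR$ and a $\ast$-isomorphism $\Phi$ of $E\cB''$ onto $E_1\cR E_1$ such that
\[
\Phi(E\psi(A))=E_1\varphi(A)WE_1\quad\text{for all}\quad A\in\cA .
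\]
Moreover $\cR$ has mutually orthogonal central projections $F_\nu$ with sum $I$ such that each $F_\nu\varphi(\cA)$ generates an ultra-weakly dense subalgebra of $F_\nu\cR$.
\end{enumerate}
\end{enumerate}
(With $E_2=WW^*$, the $\ast$-isomorphism $X\mapsto WXW^*$ of $E_1\cR E_1$ onto $E_2\cR E_2$ turns the formula in (c2) into the equivalent one $A\mapsto E_2W\varphi(A)E_2$.)

\head{Proof} {\bf (a) $\Longleftrightarrow$ (b)}\quad
By Lemma 1, $\ext(\cB_1^*)$ consists of the functionals $\ip{\pi(\cdot)x}{y}$ with $\pi$ an irreducible representation and $x,y$ unit vectors. By Theorem 3, (a) therefore holds if and only if each $\pi\circ\psi$ has the form (N) or (D). The first is (b1). The second is (b2), because for an antimorphism $\sigma^t$ we have
\[
V(\sigma^t(A)w)=\bigl(V'(\sigma(A)^*cw)\bigr)^*,\qquad\text{where}\quad V'z=(Vcz)^*,
\]
and $V\mapsto V'$ is an involution on the coisometries from $k$ to $\cS_2(h)$. The claim of exclusiveness is in Corollary 4.

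\head{(b) $\Longrightarrow$ (c)}
In the notation of (F3), let $\Lambda$ be the set of those $i$ for which $\pi_i\circ\psi$ has the form (b1), say $V_i^*\alpha_i(\cdot)U_i$ with $\alpha_i$ acting on $k_i$. Let $E$ be the projection onto $\bigoplus_\Lambda h_i$. With all sums taken over $\Lambda$, put
\[
\cR=\bigoplus B(k_i),\quad \varphi=\bigoplus\alpha_i,\quad U=\bigoplus U_i,\quad V=\bigoplus V_i,\quad W=UV^* .
\]
Then $E_1=W^*W=VV^*$, the map $\Phi(X)=VXV^*$ is a $\ast$-isomorphism of $E\cB''$ onto $E_1\cR E_1$, and
\[
\Phi(E\psi(A))=VV^*\varphi(A)UV^*=E_1\varphi(A)WE_1 .
\]
Taking the units of the $B(k_i)$ as the $F_\nu$, we have (c2).

If $\pi_0$ is an irreducible representation of $(I-E)\cB$, then $\pi=\pi_0((I-E)\,\cdot\,)$ is an irreducible representation of $\cB$ whose kernel contains $\bigcap_{i\notin\Lambda}\ker\pi_i$. By (F4),
\[
\|\pi(\psi(A))\|_2\le\sup_{i\notin\Lambda}\|\pi_i(\psi(A))\|_2\le\|A\| .
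\]
So (b) and Corollary 4 show that $\pi\circ\psi$ has the form (b2), which is (c1).

\head{(c) $\Longrightarrow$ (b)}
The forms in (b) are preserved by unitary equivalence, so let $\pi=\pi_i$. On $h_i$ the central projection $E$ is either $0$ or $I$. If it is $0$, then $\pi_i$ factors through $(I-E)\cB$, and (c1) gives (b2).

If it is $I$, then $\Phi$ maps the summand $B(h_i)$ of $E\cB''$ onto $P\cR P$ for some projection $P\le E_1$. Let $Z$ be the central support of $P$ in $\cR$. The centre of $Z\cR$ is isomorphic to that of $P\cR P$, and minimal projections of $P\cR P$ are minimal in $Z\cR$. So $Z\cR$ is a type I factor, which we identify with some $B(k)$. The $\ast$-isomorphism $\Phi:B(h_i)\to PB(k)P$ is then $X\mapsto VXV^*$ for an isometry $V:h_i\to k$ with $VV^*=P$. The minimal central projection $Z$ lies under some $F_\nu$. Hence the range of $\alpha=Z\varphi$ generates an ultra-weakly dense subalgebra of $B(k)$, and by (F5) $\alpha$ is an irreducible (anti)morphism. Since $P\le W^*W$, the operator $U=ZWV$ is an isometry. Compressing the formula in (c2) by $P$ gives $\pi_i(\psi(A))=V^*\alpha(A)U$, which is (b1).
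\done

\section{Maps on some algebras of matrices}

It remains to account for the two places where our condition (c) differs from that of [LM; Theorem 19].

\head{Remark 6}
In [LM] the projection $E$ is required to lie in $\cB$. Also, in place of the coisometry in (c1) there is a linear map $V_0:k\to B(h)$ for which $V_0(k_1)$ is ultra-weakly dense in $B(h)_1$. For such a map we have $\ip{V_0(z)x}{y}=\ip{z}{g(x,y)}$ with $\|g(x,y)\|=\|x\|\,\|y\|$. Polarising as in (2), we see that $V_0$ is the adjoint of the isometry $y\otimes x\mapsto g(x,y)$, and so is a coisometry onto $\cS_2(h)$. Thus the condition in [LM] implies ours, and Theorem 5 includes its sufficiency for (a).

However $V_0(k_1)$ is then the unit ball of $\cS_2(h)$, which is ultra-weakly compact and contains $I$ only when $\dim h=1$. The density clause therefore forces $\dim h=1$. The next example shows that neither this clause nor the requirement $E\in\cB$ follows from (a), even for unital algebras.

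\head{Example 7}
Define $\theta_0,\theta_1:M_4\to M_2$ by
\[
\theta_0(a)=\begin{pmatrix}a_{11}&a_{31}\\ a_{41}&a_{21}\end{pmatrix},\qquad
\theta_1(a)=\begin{pmatrix}a_{11}&a_{13}\\ a_{41}&a_{43}\end{pmatrix}.
\]
The map $\theta_0$ rearranges the first column, so it has the form (b2). The map $\theta_1$ selects a submatrix, so it has the form (b1). Neither has the other form. Recall from the proof of (c) $\Rightarrow$ (b) that $\pi_i\circ\psi$ has the form (b1) wherever $E=I$, and the form (b2) wherever $E=0$.

(i) The map $\psi=\theta_0$ satisfies (a), and for it $E$ must be $0$. Since $\dim h=2$, the density clause fails.

(ii) Let $\cA$ be the algebra of convergent sequences $(A_n)$ in $M_4$ whose limit has the form $d\oplus d$ with $d\in M_2$. Let $\cB$ be the algebra of convergent sequences in $M_2$ with diagonal limit. Put $\psi(A)_n=\theta_0(A_n)$ for even $n$, and $\psi(A)_n=\theta_1(A_n)$ for odd $n$. Since
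\[
\theta_0(d\oplus d)=\theta_1(d\oplus d)=\operatorname{diag}(d_{11},d_{21}),
\]
$\psi$ maps $\cA$ into $\cB$. The irreducible representations of $\cB$ are the coordinate maps and the two characters at infinity. Composed with $\psi$, the characters give $A\mapsto d_{11}$ and $A\mapsto d_{21}$, which are matrix entries of the irreducible representation $A\mapsto d$. So $\psi$ satisfies (b), and hence (a). But any $E$ as in (c) is $0$ in the even coordinates and $I$ in the odd ones. This sequence does not converge, so $E\notin\cB$.
\done

\end{document}
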